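# A short proof of the presentation of the ring of multisymmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Vaccarino's description, by generators and relations, of the multisymmetric functions over a commutative ring. The proof includes Fleischmann's degree bound and its sharpness, which the original argument quotes. The bound comes from a linear recurrence, and the sharpness from a single substitution. We use only the fundamental theorem on symmetric functions and Newton's formulas. Two points of the 2002 statement are false as printed; we correct them and give counterexamples.

## Introduction

Fix a commutative ring $R\neq0$ and integers $n,m\ge1$. The group $S_n$ acts on
$$A_R(n,m):=R[x_i(j)\,:\,1\le i\le m,\ 1\le j\le n]$$
by permuting the indices $j$, and the invariants are the *multisymmetric functions*. We keep the notation of [5]. Generators of a ring always mean generators as an $R$-algebra.

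Put $A_R(m):=R[y_1,\dots,y_m]$, and let $A_R(m)^+$ consist of the polynomials without constant term. For $f\in A_R(m)$ write $f(j):=f(x_1(j),\dots,x_m(j))$, and define invariants $e_k(f)$ by
$$\sum_{k\ge0}t^ke_k(f):=\prod_{j=1}^n\bigl(1+tf(j)\bigr).\tag{0.1}$$

Let $\mathcal M_m^+$ be the set of monomials $\mu\ne1$ in the $y_i$. The exponents of $\mu$ form its multidegree $\partial(\mu)=(\partial_1(\mu),\dots,\partial_m(\mu))$, and their sum is its degree $l(\mu)$. We give $x_i(j)$ the multidegree of $y_i$. Call $\mu$ *primitive* when its exponents have greatest common divisor $1$. Every $\mu\in\mathcal M_m^+$ is a power of exactly one primitive monomial.

**Generators.** *Set $N:=\max(n,m(n-1))$.*

1. *The ring $A_R(n,m)^{S_n}$ is generated by the $e_k(\nu)$ with $\nu$ primitive, $1\le k\le n$ and $k\,l(\nu)\le N$.*
2. *Suppose that $n$ is a power of a prime $p$ and $pR\ne R$, for instance $R=\mathbb Z$ or $p\cdot1_R=0$. Then the invariants of degree less than $N$ do not generate this ring.*
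3. *If $R\supset\mathbb Q$, the $e_1(\mu)$ with $\mu\in\mathcal M_m^+$ and $l(\mu)\le n$ generate it.*

To state the relations, let $n$ vary. Setting all $x_i(n+1)$ equal to $0$ maps $A_R(n+1,m)^{S_{n+1}}$ to $A_R(n,m)^{S_n}$. Take the inverse limit in each multidegree, and let $A_R(\infty,m)$ be the direct sum of these limits. This ring contains an element $e_k(f)$ for each $f\in A_R(m)^+$, and it comes with projections
$$\pi_n:A_R(\infty,m)\longrightarrow A_R(n,m)^{S_n}.\tag{0.2}$$

**Relations.**

1. *The ring $A_R(\infty,m)=R\otimes A_{\mathbb Z}(\infty,m)$ is the polynomial ring on the $e_k(\nu)$ with $k\ge1$ and $\nu$ primitive. The map $\pi_n$ is onto. Its kernel is spanned over $R$ by the coefficients of the $e_k(f)$, $k>n$, viewed as polynomials in the indeterminate coefficients $t_\mu$ of $f=\sum_{\mu\in\mathcal M_m^+} t_\mu\mu$. If $R$ has no finite residue field, the kernel is also spanned by the values $e_k(f)$ with $k>n$ and $f\in A_R(m)^+$.*
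2. *If $R\supset\mathbb Q$, then $A_R(\infty,m)$ is the polynomial ring on the $e_1(\mu)$, $\mu\in\mathcal M_m^+$, and the $e_{n+1}(f)$ with $f\in A_R(m)^+$ generate the ideal $\ker\pi_n$.*

This is the main theorem of Vaccarino [5], with two necessary corrections.

* The bound is printed there as $\max(n,n(m-1))$, which misquotes Fleischmann's bound $N$ [2]. For $m\ge n$ the printed upper bound follows from ours. It fails for $n=3$, $m=2$, $R=\mathbb Z$, where part 2 of *Generators* requires degree $4$. Its sharpness fails for $n=2$, $m=3$, where degree $3$ suffices.
* The values $e_k(f)$, $k>n$, are said there to generate the kernel for every $R$. This fails for $\mathbb F_2$ and $\mathbb Z$ (Remarks 2.5 and 2.6). The formulation with coefficients is that of the journal version [6, Theorem 2].

The proofs in [5] and [6] use a general product formula and a rank count, and they take the degree statements from Fleischmann [2] and Weyl [7]. Rydh [4] obtains a finer result, a minimal set of generators, through a $p$-adic study of multinomial coefficients. The shortest earlier proof of the upper bound known to us is due to Domokos [1, §5]. He discards generators of degree at least $n$ in some $y_i$, as we do, but by an induction based on Amitsur's formula for the characteristic polynomial of a sum of matrices.

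Here one induction gives the generators together with their degrees, and the recurrence of Proposition 1.3 replaces Amitsur's formula. Proposition 1.6 gives sharpness without using any generators or relations. These two arguments are the contribution of this note. We have not met them elsewhere, although we know [2] only through its abstract and the accounts in [1] and [4].

The other ingredients are known. Lemma 1.2 is the triangularity used in [5, Corollary 1.11] and [1, §5]. Lemma 2.3 adapts an argument of [5], and the polarization used in characteristic zero is classical (see [1, §2]).

We assume the following facts [3, I.2].

* *Fundamental theorem.* The symmetric polynomials in $n$ variables over $R$ form the polynomial ring on $e_1,\dots,e_n$. Their graded limit $\Lambda_R$ is the polynomial ring on $e_1,e_2,\dots$.
* *Newton's formulas.* If $R\supset\mathbb Q$, both assertions hold with the power sums $p_k$ in place of the $e_k$.

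## 1. Generators

Write $B:=A_R(n,m)^{S_n}$. A monomial of $A_R(n,m)$ is uniquely a product $\mu_1(1)\cdots\mu_n(n)$ with $\mu_j\in\mathcal M_m^+\cup\{1\}$. Its *type* is the function $\alpha:\mathcal M_m^+\to\mathbb N$ given by $\alpha(\mu)=\#\{j:\mu_j=\mu\}$. Its *length* $|\alpha|:=\sum_\mu\alpha(\mu)$ is the number of indices $j$ that it involves.

For a finitely supported $\alpha$, let $e_\alpha$ be the sum of the monomials of type $\alpha$; it is zero if $|\alpha|>n$. Two monomials lie in the same orbit exactly when they have the same type. Hence the orbit sums $e_\alpha$ with $|\alpha|\le n$ form an $R$-basis of $B$. Expanding (0.1), with $t^\alpha:=\prod_\mu t_\mu^{\alpha(\mu)}$, gives
$$e_k\Bigl(\sum_\mu t_\mu\mu\Bigr)=\sum_{|\alpha|=k}t^\alpha e_\alpha.\tag{1.1}$$
In particular $e_\alpha=e_k(\mu)$ when $\alpha$ has length $k$ and support $\{\mu\}$.

**Lemma 1.2.** *Let $\alpha=\alpha_1+\dots+\alpha_r$, where the summands have pairwise disjoint supports. Then $e_{\alpha_1}\cdots e_{\alpha_r}-e_\alpha$ is a linear combination of orbit sums of the same multidegree and of length less than $|\alpha|$.*

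*Proof.* Choose a monomial from each factor. If two of them share an index $j$, their product has length less than $|\alpha|$. Otherwise it has type $\alpha$. Since the supports are disjoint, every monomial of type $\alpha$ arises exactly once. ∎

Let $h_q$ denote the sum of all monomials of degree $q$ in a given set of variables.

**Proposition 1.3 - Recurrence.** *Fix $1\le k\le n$, $1\le i\le m$ and $\rho\in A_R(m)$. For $q\ge0$ define $H_q\in B$ by*
$$H_q:=\sum_{I\subset\{1,\dots,n\},\ |I|=k}h_q\bigl(x_i(j):j\in I\bigr)\prod_{j\in I}\rho(j).$$
*Then, for $q\ge n$,*
$$H_q=\sum_{r=1}^n(-1)^{r-1}e_r(y_i)\,H_{q-r}.\tag{1.4}$$

*Proof.* The familiar identity $\sum_q t^qh_q(x_i(j):j\in I)=\prod_{j\in I}(1-tx_i(j))^{-1}$ gives
$$\prod_{j=1}^n\bigl(1-tx_i(j)\bigr)\sum_{q\ge0}t^qH_q=\sum_{|I|=k}\ \prod_{j\in I}\rho(j)\prod_{j\notin I}\bigl(1-tx_i(j)\bigr).$$
The right side has degree less than $n$ in $t$. Compare coefficients of $t^q$. ∎

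**Example 1.5.** Write $u=y_1$ and $v=y_2$, and take $n=3$, $k=2$, $i=1$, $\rho=v$. The terms of $h_4$ have exponents $(2,2)$, $(3,1)$ or $(4,0)$, up to order. Accordingly
$$H_4=e_2(u^2v)+\bigl[e_1(u^3v)e_1(uv)-e_1(u^4v^2)\bigr]+\bigl[e_1(u^4v)e_1(v)-e_1(u^4v^2)\bigr].$$
So (1.4) expresses $e_2(u^2v)$ through invariants of smaller degree and the shorter orbit sum $e_1(u^4v^2)$.

Let $J$ be the ideal of $B$ formed by the invariants without constant term.

**Proposition 1.6.** *Let $n>1$ be a power of a prime $p$, and let $pR\ne R$. Then neither $e_n(y_1)$ nor $e_1\bigl((y_1\cdots y_m)^{n-1}\bigr)$ lies in $J^2$.*

*Proof.* Define an $R$-algebra homomorphism
$$\varphi:A_R(n,m)\longrightarrow (R/pR)[y_1,\dots,y_m,\varepsilon]/(y_1^n,\dots,y_m^n,\varepsilon^2)$$
by $x_1(1)\mapsto y_1+\varepsilon$, and $x_i(j)\mapsto y_i$ for all the other variables.

Consider the orbits of an $n$-cycle on the nonconstant monomials. Modulo $\varepsilon$, the map $\varphi$ is constant on each orbit. An orbit either has size divisible by $p$, or consists of one monomial $\mu(1)\cdots\mu(n)$, whose image modulo $\varepsilon$ is $\mu^n=0$. Therefore $\varphi(J)\subset(\varepsilon)$, and so $\varphi(J^2)=0$. But the two invariants of the statement have the nonzero images
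$$\varepsilon y_1^{n-1}\qquad\text{and}\qquad-\varepsilon y_1^{n-2}(y_2\cdots y_m)^{n-1}.\qquad∎$$

**Theorem 1.7 - Generators.** *The three assertions on generators in the Introduction hold. In the first one it suffices to take $e_n(y_1),\dots,e_n(y_m)$ and the $e_k(\nu)$ with $\nu$ primitive and $k\,\partial_i(\nu)<n$ for all $i$.*

*Proof.* (1) The elements just listed have $k\le n$ and degree at most $N$. Let $C$ be the algebra they generate; it contains every $e_r(y_i)$. Suppose that $C\ne B$. Among the orbit sums outside $C$ of least degree, choose one, $e_\alpha$, of least length $k\geq1$. Let $a=(a_1,\dots,a_m)$ be its multidegree.

Consider any $e_\beta$ of multidegree $a$ with $|\beta|\le k$. If $|\beta|<k$, it lies in $C$ by minimality. If the support of $\beta$ has at least two elements, write $\beta=\beta_1+\beta_2$ with nonempty disjoint supports. Then $e_{\beta_1}$ and $e_{\beta_2}$ have smaller degree, so $e_\beta\in C$ by Lemma 1.2. There remains only $e_\beta=e_k(\mu)$, with $\mu$ determined by $k\,\partial(\mu)=a$. We conclude:

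$(*)$ *$e_\alpha=e_k(\mu)$, and every other orbit sum of multidegree $a$ and length at most $k$ lies in $C$.*

Suppose that $a_i<n$ for all $i$. Write $\mu=\nu^d$ with $\nu$ primitive. Then $e_k(\mu)$ is symmetric of degree $kd$ in $\nu(1),\dots,\nu(n)$, so it is a polynomial in the $e_r(\nu)$ with $r\le kd$. These lie in $C$, because $r\,\partial_i(\nu)\le a_i<n$. This is a contradiction.

Hence $a_i\ge n$ for some $i$. Write $\mu=y_i^b\rho$ with $b=\partial_i(\mu)$, and apply Proposition 1.3 with $q=kb=a_i$. The $H_{q-r}$ in (1.4) have smaller degree than $e_\alpha$, so $H_q\in C$. Now $H_q$ has multidegree $a$, and its monomials have length at most $k$. The monomial $\mu(1)\cdots\mu(k)$ occurs in it exactly once, for $I=\{1,\dots,k\}$. By $(*)$ we get $H_q-e_k(\mu)\in C$. Thus $e_k(\mu)\in C$, again a contradiction.

(2) The case $n=1$ is trivial, so let $n>1$. If $B$ were generated in degrees less than $N$, every homogeneous invariant of degree $N$ would lie in $J^2$. But one of the two invariants of Proposition 1.6 has degree $N$.

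(3) The $r$-th power sum of $f(1),\dots,f(n)$ is $e_1(f^r)$. So, by (1) and Newton's formulas, the $e_1(\mu)$ with $\mu\in\mathcal M_m^+$ generate $B$.

If $l(\mu)>n$, factor $\mu=\mu_0\cdots\mu_n$ in $\mathcal M_m^+$ and put $f=t_0\mu_0+\dots+t_n\mu_n$, with indeterminates $t_r$. By Newton's formulas, $e_1(f^{n+1})$ is a polynomial over $\mathbb Q$ in $e_1(f),\dots,e_1(f^n)$. Taking the coefficient of $t_0\cdots t_n$ writes $(n+1)!\,e_1(\mu)$ as a polynomial in the $e_1(\mu')$ with $\mu'$ a proper divisor of $\mu$. Induction on $l(\mu)$ finishes the proof. ∎

## 2. Relations

Setting the $x_i(n+1)$ equal to $0$ sends $e_\alpha$ to $e_\alpha$. In each multidegree there are only finitely many types, so there the inverse system is eventually constant. Hence the $e_\alpha$, now of arbitrary length, form an $R$-basis of $A_R(\infty,m)$, and (1.1) and Lemma 1.2 hold in this ring. It follows that $A_R(\infty,m)=R\otimes A_{\mathbb Z}(\infty,m)$, that $\pi_n$ is onto, and that
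$$\ker\pi_n=\bigoplus_{|\alpha|>n}R\,e_\alpha.\tag{2.1}$$

For $\nu$ primitive, let $\Lambda_\nu$ be the span of the $e_\alpha$ with $\alpha$ supported on the powers of $\nu$. Substituting $\nu(j)$ for the $j$-th variable maps the monomial basis of $\Lambda_R$ bijectively onto these $e_\alpha$. It is therefore a ring isomorphism $\Lambda_R\cong\Lambda_\nu$, with $e_k\mapsto e_k(\nu)$ and $p_k\mapsto e_1(\nu^k)$.

**Proposition 2.2.** *Multiplication is an isomorphism of $R$-algebras*
$$\bigotimes_{\nu\ \mathrm{primitive}}\Lambda_\nu\longrightarrow A_R(\infty,m),$$
*where almost all factors of each tensor are $1$.*

*Proof.* Every type is uniquely a sum $\alpha=\sum_\nu\alpha_\nu$ with $\alpha_\nu$ supported on the powers of $\nu$. The tensors $\bigotimes_\nu e_{\alpha_\nu}$ form a basis of the source. By Lemma 1.2, such a tensor maps to $e_\alpha$ plus shorter orbit sums. So the map is unitriangular in each multidegree. ∎

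**Lemma 2.3.** *Suppose that $R$ has no finite residue field, and fix $k\ge1$. Then the $e_k(f)$ with $f\in A_R(m)^+$ have the same $R$-span as the $e_\alpha$ with $|\alpha|=k$.*

*Proof.* Fix a finite set $M\subset\mathcal M_m^+$. Let $V$ be spanned by the $e_\alpha$ of length $k$ with $\alpha$ supported in $M$. Let $W\subset V$ be spanned by the $e_k(f)$ with $f\in\sum_{\mu\in M}R\mu$.

If $W\ne V$, the finitely generated module $V/W$ has a nonzero $R$-linear map $\lambda$ to a residue field $K$ of $R$. By (1.1), the nonzero polynomial $\sum_\alpha\lambda(e_\alpha)t^\alpha$ vanishes on $K^M$. This is impossible, since $K$ is infinite. ∎

**Theorem 2.4 - Relations.** *The two assertions on relations in the Introduction hold.*

*Proof.* (1) By the fundamental theorem, $\Lambda_\nu$ is the polynomial ring on the $e_k(\nu)$, so Proposition 2.2 gives the free generators. The description of the kernel by coefficients is (2.1) combined with (1.1). The description by values follows from Lemma 2.3.

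(2) By Newton's formulas, $\Lambda_\nu$ is the polynomial ring on the $e_1(\nu^k)$, and Proposition 2.2 again gives the free generators.

Let $\mathfrak a\subset\ker\pi_n$ be the ideal generated by the $e_{n+1}(f)$. The residue fields of $R$ contain $\mathbb Q$, so by Lemma 2.3 the ideal $\mathfrak a$ contains all $e_\alpha$ of length $n+1$. If $|\alpha|>n+1$, choose $\mu$ with $\alpha(\mu)>0$, and obtain $\beta$ from $\alpha$ by lowering this value by $1$. Multiplying a monomial of type $\beta$ by $\mu(j)$ either adds a new index or preserves the length. Hence
$$e_1(\mu)\,e_\beta=\alpha(\mu)\,e_\alpha+(\text{a combination of orbit sums of length }|\alpha|-1).$$
By induction on the length, $e_\alpha\in\mathfrak a$. So $\mathfrak a=\ker\pi_n$ by (2.1). ∎

The proof is complete. The remarks below serve only to justify the second correction made in the Introduction.

**Remark 2.5.** Take $R=\mathbb F_2$ and $n=m=2$. By (2.1), the part of degree $3$ of $\ker\pi_2$ has dimension $4$. Consider the ideal generated by the values $e_k(f)$ with $k\ge3$. The components of degree $3$ of its elements lie in the span of $e_3(y_1)$, $e_3(y_2)$ and $e_3(y_1+y_2)$. So this ideal is smaller than the kernel. Reduction modulo $2$ gives the same conclusion over $\mathbb Z$.

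**Remark 2.6.** One might read [5, Theorem 2.17] as referring to the ideal generated by the multihomogeneous components of the values. This too can be smaller than the kernel. Take $R=\mathbb F_2$, $m=3$ and $n=14$. For $f$ without constant term, write $t_i$ and $t_{ij}$ for its coefficients at $y_i$ and $y_iy_j$, and set
$$u_i=t_{11}t_i^2+t_{1i}t_1t_i+t_{ii}t_1^2,\qquad U=u_2t_3^2,\qquad V=u_3t_2^2,\qquad P=UV(U+V).$$
Then $P$ is a nonzero form of degree $15$ which vanishes at every $f\in A_R(3)^+$. If $g=1+\sum s_\mu\mu$ has indeterminate coefficients, direct substitution gives $u_i(gf)=u_i(f)$, and so $P(gf)=P(f)$.

Let $\lambda$ be the linear form on $A_R(15,3)^{S_{15}}$ sending $e_\alpha$ to the coefficient of $t^\alpha$ in $P$. It is concentrated in multidegree $(6,6,6)$. For $f\in A_R(3)^+$, (1.1) gives
$$\sum_\beta s^\beta\lambda\bigl(e_\beta\,e_{15}(f)\bigr)=\lambda\bigl(e_{15}(gf)\bigr)=P(gf)=0.$$
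Thus $\lambda$ kills every multiple of every multihomogeneous component of $e_{15}(f)$, while $\pi_{15}$ kills the components of $e_k(f)$ for $k>15$. So $\lambda\circ\pi_{15}$ vanishes on the ideal in question. It does not vanish on $\ker\pi_{14}$, because $P\ne0$.
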